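\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, times}
\usepackage[margin=1.1in]{geometry}
\newcommand{\mb}[1]{{\mathbf{#1}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\N}{{\mathcal{N}}}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\title{Short proofs for surveys of distributions\\ and non-reconstruction on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhatnagar and Maneva bound the probability of reconstruction on a tree by
running the recursion for the posterior at the root on a small substitute
for its distribution, called a {\em survey}. Their main theorem says that
every multi-affine recursion of this kind takes surveys to surveys. We prove
the theorem, in its full generality, by one change of measure.

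Their application was a computer-assisted proof of non-reconstruction for
the 3-state Potts model in four cases, including proper colorings of the
3-ary tree. We also prove all four cases by hand. Three follow from a
sum-of-squares identity, and the fourth from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

A Markov random field on a tree has the {\it non-reconstruction} property if
the values at a distant level typically say almost nothing about the value
at the root. The distribution of the posterior at the root satisfies an
exact recursion \cite{MM06}, but its support soon becomes too large to
store. Bhatnagar and Maneva \cite{BM} deal with this by spreading each atom
over a small set of points while keeping its mean. The result is a
{\it survey}. Their main theorem \cite[Theorem 7]{BM} states that the
recursion, fed with surveys of its inputs, returns a survey of its true
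output. It holds for any multi-affine update between finite-dimensional real
vector spaces.

The proof in \cite{BM} lists the possible outputs, groups the proportional
ones, writes down a decomposition function for each group and computes its
expectation. This is done for one input and then for several, and the check
that the functions are convex decompositions is left to the reader. Our
proof needs none of these steps. The two unnormalized outputs can be coupled
so that one is a conditional expectation of the other. A single reweighting
of that coupling then gives both normalized outputs their correct
distributions and preserves the relation between them.

The tools are classical. Mean-preserving couplings are familiar from the
work of Blackwell \cite{Bla53} and Strassen \cite{Str65}, although we do not
need their existence theorems. The reweighting is Bayes' rule for
conditional expectations, known in finance as a change of num\'eraire. The
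closest argument we know is that belief propagation preserves degradation of
channels \cite{RU08}, which is applied to trees by Gu, Roozbehani and
Polyanskiy \cite{GRP20} and in \cite[Section 2]{OAI26}. To obtain a
statement about surveys from it, one converts distributions into channels,
degrades each branch, and converts back. This requires the inputs to be
probability vectors and the update to come from a non-negative kernel. The
proof below has no such conversions or restrictions.

Bhatnagar and Maneva applied their method, with hours of exact computation
followed by an expansion of Sly \cite{Sly11}, to four instances of the
3-state Potts model \cite[Theorem 12]{BM}. The three ferromagnetic instances
also follow from a criterion of Formentin and K\"ulske \cite{FK}, whose
constant is a supremum over the simplex that they evaluate numerically. The
fourth is the 3-coloring of the 3-ary tree. It is out of reach of the
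entropy criterion of Gu and Polyanskiy \cite{GP}, which requires degree
below $\log 3/\log(3/2)=2.70..$. A recent preprint of OpenAI \cite{OAI26}
determines the exact threshold on regular and Poisson trees, by a much
longer argument whose antiferromagnetic part is computer-assisted. We do not
recover that threshold. We prove the four statements of \cite{BM} with
explicit rates of decay, using only elementary inequalities.

Section \ref{sec:rec} recalls the recursion. Section \ref{sec:surveys}
proves the main theorem and the other properties of surveys. Section
\ref{sec:potts}, which does not depend on Section \ref{sec:surveys}, treats
the Potts model.

\section{Reconstruction on trees}
\label{sec:rec}

As in \cite{BM}, $\|x\|$ denotes the sum of the coordinates of a vector $x$,
so it is a {\em linear} function of $x$. When $\|x\|>0$ we write
$\hat x=x/\|x\|$. Call a finitely supported random vector $\mb X$
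{\em admissible} if it is not identically zero and each of its non-zero
values $x$ has $\|x\|>0$. For such $\mb X$, let $\N(\mb X)$ be the
distribution that gives $\eta$ the probability
\begin{equation}
\label{eq:N}
\frac{\Ex\big[\,\|\mb X\|\,\Ind[\hat{\mb X}=\eta]\,\big]}{\Ex\,\|\mb X\|}.
\end{equation}
Here and in similar expressions, the event $\mb X=0$ contributes zero.

This operation arises as follows. On a finite tree, give each configuration
a probability proportional to a product of non-negative edge potentials. For
a configuration $L$ of the leaves, let $z^a(L)$ be the total weight of its
extensions with value $a$ at the root. Then $L$ has probability proportional
to $\|z(L)\|$, and the posterior at the root is $\hat z(L)$. The
distribution of this posterior is the {\em residual distribution}.

If the edges at the root have potentials $\Psi_1,\dots,\Psi_r$, and $z_k$
and $L_k$ refer to the $k$-th subtree, then
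$z(L)=f(z_1(L_1),\dots,z_r(L_r))$, where
$$
f^a(\eta_1,\dots,\eta_r)=\prod_{k=1}^r\sum_c\Psi_k(a,c)\,\eta_k^c .
$$
Taking the factors $\|z_k(L_k)\|$ out of $f$ gives the recursion of
\cite{MM06,BM}. Namely, the residual distribution of the tree is
$\N(f(\mb P_1,\dots,\mb P_r))$, where the $\mb P_k$ are independent and
follow the residual distributions of the subtrees.

\section{Surveys of distributions}
\label{sec:surveys}

The idea can be seen in a splitting such as
$(3,2,1)=(1,1,1)+(1,1,0)+(1,0,0)$, whose pieces are called bundles in
\cite{BM}. After all four vectors are normalized, the left side is an
average of the pieces, provided that they are weighted by their masses $3$,
$2$ and $1$. We will apply this weighting to a whole probability space.

\subsection{Definitions}

In this section all random vectors have finite support in finite-dimensional
real vector spaces. We use one symbol for a random vector and its
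distribution.

A {\em skeleton} consists of distinct points $S_1,\dots,S_n$ and
non-negative functions $\alpha_1,\dots,\alpha_n$ on their convex hull,
satisfying $\sum_i\alpha_i(\eta)=1$ and $\sum_i\alpha_i(\eta)S_i=\eta$.
Following \cite{BM}, $\mb C$ is a {\em survey} of $\mb P$ if, for some
skeleton whose hull contains the support of $\mb P$, we have
$\Prob(\mb C=S_i)=\Ex[\alpha_i(\mb P)]$ for all $i$. A function of several
vectors is {\em multi-affine} if it is affine in each when the others are
fixed.

Reading the $\alpha_i$ as conditional probabilities restates the definition.

\begin{claim}
\label{cl:coupling}
$\mb C$ is a survey of $\mb P$ if and only if they can be coupled so that
$\Ex[\mb C\mid\mb P]=\mb P$.
\end{claim}

\begin{proof}
Given a skeleton, draw $\mb P$ and then set $\mb C=S_i$ with probability
$\alpha_i(\mb P)$. Given a coupling, let the $S_i$ be the values of $\mb C$.
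For $\eta$ in the support of $\mb P$, the numbers
$\alpha_i(\eta)=\Prob(\mb C=S_i\mid\mb P=\eta)$ express $\eta$ as a convex
combination of the $S_i$. At the other points of the hull, use any convex
decomposition.
\end{proof}

\subsection{Properties of surveys}

The first theorem collects Theorems 5, 6 and 8 of \cite{BM}. It is not
needed for the main theorem.

\begin{theorem}
\label{thm:basic}
Let $\mb C$ be a survey of $\mb P$.
\begin{enumerate}
\item Every survey $\mb D$ of $\mb C$ is a survey of $\mb P$.
\item If $\mb C'$ is a survey of $\mb P'$, then any mixture of $\mb C$ and
$\mb C'$ is a survey of the same mixture of $\mb P$ and $\mb P'$.
\item $\Ex[g(\mb P)]\le\Ex[g(\mb C)]$ for convex $g$, with equality for
affine $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the couplings of Claim \ref{cl:coupling}. For the first part, draw
$\mb P,\mb C,\mb D$ as a Markov chain, so that
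$\Ex[\mb D\mid\mb P]=\Ex[\mb C\mid\mb P]=\mb P$. For the second, toss one
coin to choose between the two coupled pairs. The third is Jensen's
inequality conditional on $\mb P$.
\end{proof}

We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 7]{BM}}]
\label{thm:main}
Let $f:\mathcal V_1\times\dots\times\mathcal V_r\to\mathcal V$ be
multi-affine. Let $\mb P_1,\dots,\mb P_r$ be independent, and let
$\mb C_1,\dots,\mb C_r$ be independent, with $\mb C_k$ a survey of
$\mb P_k$ in $\mathcal V_k$. If $\mb Y=f(\mb C_1,\dots,\mb C_r)$ is
admissible, then so is $\mb X=f(\mb P_1,\dots,\mb P_r)$, and $\N(\mb Y)$ is
a survey of $\N(\mb X)$.
\end{theorem}

\begin{proof}
Couple each pair $(\mb P_k,\mb C_k)$ as in Claim \ref{cl:coupling},
independently over $k$. Given $\mb P=(\mb P_1,\dots,\mb P_r)$, the $\mb C_k$
are independent with means $\mb P_k$. Averaging one argument of $f$ at a
time gives
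\begin{equation}
\label{eq:mean}
\Ex[\mb Y\mid\mb P]=\mb X,\qquad\text{and hence}\qquad
\Ex[\,\|\mb Y\|\mid\mb P]=\|\mb X\|.
\end{equation}
Thus $\|\mb X\|\ge0$ and $W:=\Ex\|\mb X\|=\Ex\|\mb Y\|>0$. Where
$\|\mb X\|=0$ we have $\mb Y=0$, and so $\mb X=0$. Therefore $\mb X$ is
admissible.

Let $\Prob^*$ be the probability measure with density $\|\mb Y\|/W$. Under
$\Prob^*$ the vector $\hat{\mb Y}$ has distribution $\N(\mb Y)$. By
\eqref{eq:mean}, the distribution of $\mb P$ has been reweighted by
$\|\mb X\|/W$, so $\hat{\mb X}$ has distribution $\N(\mb X)$. Moreover,
$$
\Ex^*[\hat{\mb Y}\mid\mb P]
=\frac{\Ex[\,\|\mb Y\|\,\hat{\mb Y}\mid\mb P]}{\Ex[\,\|\mb Y\|\mid\mb P]}
=\frac{\mb X}{\|\mb X\|}=\hat{\mb X}.
$$
As $\hat{\mb X}$ is a function of $\mb P$, we get
$\Ex^*[\hat{\mb Y}\mid\hat{\mb X}]=\hat{\mb X}$, and Claim
\ref{cl:coupling} applies.
\end{proof}

The distributions $\N(\mb X)$ and $\N(\mb Y)$ are called $\mb Q$ and $\mb D$
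in \cite{BM}. The decomposition functions constructed there are the
conditional probabilities of $\hat{\mb Y}$ given $\hat{\mb X}$ under
$\Prob^*$, which we never have to compute.

Admissibility is implicit in \cite{BM}, where the values of $\|\mb Y\|$
serve both as probability weights and as denominators. It cannot be dropped.
If $f$ is the identity, $\mb P_1=(\frac12,\frac12)$, and $\mb C_1$ is
uniform on $\{(1,-1),(0,2)\}$, then \eqref{eq:N} produces two different
point masses.

\subsection{Bounding the probability of reconstruction}

The correctness of the survey algorithm on a given tree follows by induction
from the leaves. At each vertex, apply the recursion to the surveys held by
the children, and then pass to a survey with small support. By Theorem
\ref{thm:main} and part 1 of Theorem \ref{thm:basic}, the result is a survey
of the residual distribution. By part 3, it bounds from above the expected
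distance between the posterior and the prior. Part 2 allows one to average
over a bounded random degree in broadcast models such as the one below.

\section{The Potts model on small-degree trees}
\label{sec:potts}

Let the numbers of children of the vertices be independent copies of a
random variable $\mb d$ with finite mean $\overline d$. The root receives a
uniform color in $\{1,2,3\}$, and colors pass along the edges independently
through the channel
$$
M_{a,c}=\lambda\Ind[a=c]+\frac{1-\lambda}3,\qquad -\tfrac12\le\lambda\le1 .
$$
The model is ferromagnetic for $\lambda>0$, and $\lambda=-\frac12$ gives
proper colorings. From now on $\mb P_n$ is the posterior at the root given
the tree to depth $n$ and the colors at level $n$. Its distribution is
invariant under permutations of the colors, so
\begin{equation}
\label{eq:x}
x_n:=\Ex\sum_a\big(\mb P_n^a-\tfrac13\big)^2
=\Ex\big[(\mb P_n^1-\mb P_n^2)^2\big]
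=\tfrac23-6\,\Ex[\mb P_n^1\mb P_n^2].
\end{equation}
Conditional on root color $a$, the observation has density $3\mb P_n^a$ with
respect to its unconditional distribution. The total variation distance
between the level-$n$ configurations for two root colors, averaged over the
tree, is therefore $\frac32\Ex|\mb P_n^1-\mb P_n^2|\le\frac32\sqrt{x_n}$.
Non-reconstruction means that this distance tends to zero, so it suffices to
show $x_n\to0$.

Put $\mb Y=3M\mb P_n$. Let $\mb Y_1,\mb Y_2,\dots$ be copies of $\mb Y$,
independent of each other and of $\mb d$, and put
$\mb X^a=\prod_{k=1}^{\mb d}\mb Y_k^a$. Given the degree of the root and its
color $a$, the observations in its subtrees are independent, with densities
$\mb Y_k^a$ with respect to their unconditional distributions. Their joint
density is $\mb X^a$, which averages over $a$ to $\|\mb X\|/3$. By Bayes'
rule the recursion reads
\begin{equation}
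\label{eq:rec}
\Ex[g(\mb P_{n+1})]=\tfrac13\,\Ex\big[\,\|\mb X\|\,g(\hat{\mb X})\big].
\end{equation}

In the ferromagnetic case we follow the plan of Formentin and K\"ulske
\cite{FK}: symmetrize a divergence over the colors, contract it along an
edge, and sum over the children. In place of their relative entropy we use
the squared Hellinger distance, whose product rule is classical. This choice
makes the contraction easy to prove. For a probability vector
$p=(p_1,p_2,p_3)$ let
$$
H(p)=\tfrac12\sum_{a<b}(\sqrt{p_a}-\sqrt{p_b})^2=1-\sum_{a<b}\sqrt{p_ap_b}.
$$

\begin{claim}
\label{cl:H}
We have $\sum_{a<b}(p_a-p_b)^2\le3H(p)$. Moreover,
$H(Mp)\le\frac18\lambda^2(9-\lambda)H(p)$ for $0\le\lambda\le1$.
\end{claim}

\begin{proof}
With sums over the three cyclic shifts of $(x,y,z)$,
$$
3(x^2+y^2+z^2)\sum(x-y)^2-2\sum(x^2-y^2)^2=\sum(x-y)^2(x+y-3z)^2 .
$$
Indeed, both sides expand to
$\sum\big(2x^4+16x^2y^2-6x^3y-6xy^3-6x^2yz\big)$. Substituting
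$(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})$ gives the first inequality.

For $0\le t\le1$ let $p_a(t)=tp_a+(1-t)/3$, so that $Mp=p(\lambda)$. Then
$H(p(t))=t^2\varphi(t)$, where
$$
\varphi(t)=\frac12\sum_{a<b:\ p_a\ne p_b}
\frac{(p_a-p_b)^2}{\big(\sqrt{p_a(t)}+\sqrt{p_b(t)}\big)^2}.
$$
The inverse square of a positive concave function is convex, so $\varphi$ is
convex. Also $\varphi(1)=H(p)$ and
$\varphi(0)=\frac38\sum_{a<b}(p_a-p_b)^2\le\frac98H(p)$. Hence
$\varphi(\lambda)\le\big(\frac98(1-\lambda)+\lambda\big)H(p)
=\frac18(9-\lambda)H(p)$.
\end{proof}

\begin{theorem}
\label{thm:ferro}
If $0\le\lambda\le1$, then $x_n\le\kappa^n$, where
$\kappa=\overline d\,\lambda^2(9-\lambda)/8$.
\end{theorem}

\begin{proof}
Let $h_n=\Ex[H(\mb P_n)]$ and $\varepsilon=\Ex[H(M\mb P_n)]\in[0,1]$. By
symmetry, $1-h_n=3\,\Ex\sqrt{\mb P_n^1\mb P_n^2}$ and
$1-\varepsilon=\Ex\sqrt{\mb Y^1\mb Y^2}$. Taking $g(p)=3\sqrt{p_1p_2}$ in
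\eqref{eq:rec} gives
$$
1-h_{n+1}=\Ex\sqrt{\mb X^1\mb X^2}=\Ex\big[(1-\varepsilon)^{\mb d}\big]
\ge1-\overline d\,\varepsilon .
$$
Claim \ref{cl:H} now yields both $h_{n+1}\le\kappa h_n$ and $x_n\le h_n$.
Finally, $h_0=1$.
\end{proof}

For colorings we use, as Sly \cite{Sly11} does, that moments of $\mb X$
factor over the children. Expanding the denominator $\|\mb X\|$ gives a
contraction only once $x_n$ is small, which is why \cite{BM} needs a
computation to get started. Applying Cauchy--Schwarz instead gives a
contraction from the first level on.

\begin{theorem}
\label{thm:color}
If $\mb d=3$ and $\lambda=-\frac12$, then $x_{n+1}\le\frac{35}{36}x_n$ for
all $n\ge0$.
\end{theorem}

\begin{proof}
Write $p=\mb P_n$, $w=\frac38x_n$ and $w'=\frac38x_{n+1}$. By \eqref{eq:x},
$9\,\Ex[p_1p_2]=1-4w$, so $0\le w\le\frac14$. Here
$\mb Y^a=\frac32(1-p_a)$. Consider the moments
$$
m=\Ex[\mb Y^1\mb Y^2],\qquad s=\Ex[\mb Y^1\mb Y^2\mb Y^3],\qquad
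t=\Ex[(\mb Y^1)^2\,\mb Y^2].
$$
First, $m=\frac94(\frac13+\Ex[p_1p_2])=1-w$. Next, the AM--GM inequality and
$\|p\|=1$ give $9p_1p_2p_3\le\sum_{a<b}p_ap_b$, so
$$
s=\tfrac{27}8\,\Ex\Big[\sum_{a<b}p_ap_b-p_1p_2p_3\Big]
\ge3\,\Ex\sum_{a<b}p_ap_b=1-4w .
$$
By symmetry, $\|\mb Y\|=3$ gives $2t+s=3m$, and AM--GM gives $s\le t$. Thus
$t=m+\delta$ and $s=m-2\delta$ with $0\le\delta\le\frac32w$, and
$$
2t^3+s^3=3(m^3+6m\delta^2-2\delta^3)\le3mR,
\qquad\text{where } R=(1-w)^2+\tfrac{27}2w^2 .
$$
Now take $g(p)=9p_1p_2$ in \eqref{eq:rec}. By Cauchy--Schwarz and the
independence of the three children,
$$
1-4w'=3\,\Ex\left[\frac{\mb X^1\mb X^2}{\|\mb X\|}\right]
\ge\frac{3\,\big(\Ex[\mb X^1\mb X^2]\big)^2}
        {\Ex\big[\mb X^1\mb X^2\,\|\mb X\|\big]}
=\frac{3m^6}{2t^3+s^3}\ge\frac{(1-w)^5}{R}.
$$
Subtracting $1-4w$ from both sides gives
$$
4(w-w')\ge\frac wR\Big(1-\tfrac{25}2w+48w^2+w^4(5-w)\Big).
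$$
The quadratic $1-\frac{25}2w+48w^2$ has minimum $\frac{143}{768}>\frac16$.
The positive function $R$ is convex, with values $1$ and $\frac{45}{32}$ at
the ends of $[0,\frac14]$, so $R<\frac32$. Therefore $4(w-w')\ge w/9$, that
is, $w'\le\frac{35}{36}w$.
\end{proof}

These two bounds give the application in \cite{BM}.\footnote{In the arXiv
text of \cite{BM}, the second item has ``reconstruction'' as a misprint for
``non-reconstruction''.}

\begin{theorem}[{\cite[Theorem 12]{BM}}]
\label{thm:potts}
The 3-state Potts model has the non-reconstruction property in each of the
following cases:
\begin{enumerate}
\item $\mb d=2$ and $0\le\lambda\le0.69$;
\item $\mb d=3$ and $0\le\lambda\le0.555$;
\item $\mb d$ is uniform on $\{2,3\}$ and $0\le\lambda\le0.61$;
\item $\mb d=3$ and $\lambda=-\frac12$.
\end{enumerate}
\end{theorem}

\begin{proof}
The quantity $8\kappa=\overline d\,\lambda^2(9-\lambda)$ increases with
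$\lambda$ on $[0,1]$. At the upper ends of the first three ranges it equals
$7.912..$, $7.803..$ and $7.804..$. Thus $\kappa<1$, and $x_n\to0$ by
Theorem \ref{thm:ferro}. In the last case $x_n\to0$ by Theorem
\ref{thm:color}.
\end{proof}

Table \ref{tab:comp} compares the ferromagnetic ranges. The condition
$\kappa<1$ covers somewhat more than the computation in \cite{BM}, and
somewhat less than the numerically evaluated criterion of \cite{FK}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\overline d$ & BM \cite{BM} & Theorem \ref{thm:ferro} & FK \cite{FK}
& KS \cite{KS66}\\
\hline
2   & 0.69  & 0.6939.. & 0.7018.. & 0.7071..\\
3   & 0.555 & 0.5621.. & 0.5731.. & 0.5773..\\
2.5 & 0.61  & 0.6178.. & 0.6278.. & 0.6324..\\
\hline
\end{tabular}
\caption{Values of $\lambda$ up to which each method gives
non-reconstruction, and the Kesten--Stigum value above which reconstruction
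holds. The FK column is quoted from \cite{BM}. According to \cite{OAI26},
the last column is the exact threshold in the first two rows.}
\label{tab:comp}
\end{table}

\end{document}
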